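\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newenvironment{tparagr}[1]{\begin{paragr}\textbf{#1.}\ }{\end{paragr}}

\newcommand{\oo}{$\infty$}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gpd}{\infty\text{-}\mathsf{Gpd}}
\newcommand{\Gpds}{\Gpd_{\mathrm{str}}}
\newcommand{\Tht}{\widetilde{\Theta}}

\title[Strict $\infty$-groupoids as Grothendieck $\infty$-groupoids]
{Strict $\infty$-groupoids embed in Grothendieck $\infty$-groupoids:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

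\begin{abstract}
We give a short proof of Ara's theorem that strict \oo-groupoids embed,
canonically and fully faithfully, in Grothendieck \oo-groupoids. The key
fact, that a globular pasting scheme generates a weakly contractible strict
\oo-groupoid, is obtained one dimension at a time from the exchange law,
with no model structure and no cylinders.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives an elementary and self-contained proof of the main theorem
of \cite{AraStr}: for every coherator $C$, there is a canonical fully
faithful functor from strict \oo-groupoids to Grothendieck \oo-groupoids of
type $C$.

Grothendieck's \oo-groupoids come from \cite{Groth}. Their definition was
simplified by Maltsiniotis \cite{Malt}, and we use it with the dimension
condition added by Ara \cite{AraHom}. Its principle is that two parallel
operations on a globular pasting scheme are always connected by a higher
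operation. To interpret all these operations in a strict \oo-groupoid, one
has to know that two parallel arrows of the free strict \oo-groupoid on a
pasting scheme are always connected by a higher arrow. This contractibility
statement is the whole difficulty of the theorem.

The only earlier proof we know of is that of \cite{AraStr}. It reduces the
statement to disks by means of the Brown--Golasi\'nski model structure
\cite{BG, AM}, and then contracts a disk by an explicit cylinder. This second
step rests on M\'etayer's \oo-category of cylinders \cite{Met} and on the
theorem of Lafont, M\'etayer and Worytkiewicz that it is a path object
\cite{LMW}.

\smallskip

Our observation is that a contracting homotopy is more than is needed: each
dimension can be treated separately, while the lower ones stay fixed. Let $F$
be the free strict \oo-groupoid on a pasting scheme and let $n \ge 0$. We
attach to each $n$-arrow $x$ of $F$ an $(n+1)$-arrow $h(x)$ of source $x$, in
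such a way that
\[
h(y) \ast_n a \ \text{ is homotopic to } \ h(x)
\qquad\text{for every $(n+1)$-arrow $a : x \to y$.}
\]
The homotopy class of $a$ then depends only on $x$ and $y$, as required. On
the generators, $h$ is read off the pasting scheme. It extends to all
$n$-arrows by the rule $h(x \ast_j x') = h(x) \ast_j h(x')$, and the
displayed property passes to composites by one application of the exchange
law. The argument treats all pasting schemes at once, involves no induction
on $n$, and uses only the axioms and the universal property of $F$.

For $n = 0$, this is the usual proof that a tree is simply connected.
Comparing arrows through chosen paths to normal forms is the method of
Squier's theorem \cite{Squier} (see also \cite[Section 2.5]{Poly}). The
closest earlier tools are the normalisation strategies of Guiraud and Malbos
\cite{GM}, which make such choices coherently in all dimensions to
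characterize acyclic $(n,1)$-polygraphs. Transformations that fix the lower
dimensions are familiar from Lack's icons \cite{Lack}. They also appear, as
partial cylinders, in the recent preprint \cite{OAI} on the homotopy
hypothesis, which deals with weak \oo-groupoids. No result of these works is
used here. What is new is the proof of contractibility. The passage from
there to the embedding follows \cite{AraStr}, and we write it out in full.

\smallskip

The paper has five sections. The first contains two elementary lemmas on
truncations of strict \oo-groupoids. The second recalls Grothendieck's
definition and states the theorem. The third proves contractibility. The
fourth translates it into a property of the theory $\Tht$ of strict
\oo-groupoids, and the last one constructs the embedding.

\section{Strict $\infty$-groupoids and their truncations}

\begin{tparagr}{Globular sets}
A \emph{globular set} $X$ consists of sets $X_i$ of \emph{$i$-arrows},
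$i \ge 0$, and of source and target maps $s, t : X_{i+1} \to X_i$ such that
$ss = st$ and $ts = tt$. We write $s_j, t_j$ for the iterated source and
target with values in $X_j$. Two $i$-arrows are \emph{parallel} if $i = 0$,
or if they have the same source and the same target. The \emph{disk} $D_i$ is
the globular set representing $X \mapsto X_i$. The maps $s, t$ correspond to
morphisms $\sigma, \tau : D_i \to D_{i+1}$, which satisfy the
\emph{coglobular relations} $\sigma\sigma = \tau\sigma$ and
$\sigma\tau = \tau\tau$.
\end{tparagr}

\begin{tparagr}{Strict \oo-groupoids}
A \emph{strict \oo-category} is a globular set with an identity
$1_x : x \to x$ for each arrow $x$, and a composite $i$-arrow $u \ast_j v$
for all $i$-arrows $u, v$ and all $j < i$ such that $s_j u = t_j v$. This
composite goes from $sv$ to $tu$ if $j = i-1$, and from $su \ast_j sv$ to
$tu \ast_j tv$ otherwise. The compositions are associative, have the iterated
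identities as units, and satisfy $1_{u \ast_j v} = 1_u \ast_j 1_v$ and the
\emph{exchange law}
\[
(u \ast_k u') \ast_j (v \ast_k v') = (u \ast_j v) \ast_k (u' \ast_j v'),
\qquad j < k.
\]
It is a \emph{strict \oo-groupoid} if every $i$-arrow $u$, $i \ge 1$, has an
inverse $u^{-1}$ for $\ast_{i-1}$. Strict \oo-groupoids and the maps
preserving all this structure form a category $\Gpds$.

\emph{Strict $n$-groupoids} are defined in the same way, with arrows of
dimension at most $n$ only. The \emph{truncation} $G_{\le n}$ of a strict
\oo-groupoid, or of a globular set, is obtained by discarding the arrows of
dimension greater than $n$.
\end{tparagr}

\begin{tparagr}{Homotopic arrows}
Two $i$-arrows $u, v$ of a strict \oo-groupoid are \emph{homotopic}, written
$u \sim v$, if there is an $(i+1)$-arrow $u \to v$. This is an equivalence
relation. It is compatible with $\ast_j$ for every $j < i$, since homotopies
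can be composed by $\ast_j$. A strict \oo-groupoid is \emph{weakly
contractible} if it is non-empty and any two parallel arrows are homotopic.
\end{tparagr}

\begin{tparagr}{Free strict \oo-groupoids}
We denote by $L$ the left adjoint of the forgetful functor from $\Gpds$ to
globular sets. An arrow of $X$ and its image in $LX$ will have the same name.
\end{tparagr}

\begin{lemma}\label{lem:free}
Let $X$ be a globular set and put $F = LX$.
\begin{enumerate}
\item For $n \ge 0$, every morphism of truncated globular sets from
$X_{\le n}$ to a strict $n$-groupoid $K$ extends uniquely to a morphism of
strict $n$-groupoids $F_{\le n} \to K$.
\item For $n \ge 1$, a subset of $F_n$ which contains the $n$-arrows of $X$
and the identities, and is closed under compositions and inverses, is equal
to $F_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Form the coskeleton $K^+$ of $K$: successively for each $i > n$, add
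exactly one $i$-arrow $x \to y$ for each pair $(x,y)$ of parallel
$(i-1)$-arrows. Above dimension $n$, the operations are forced by their
prescribed sources and targets, and the axioms hold since parallel arrows are
equal. So $K^+$ is a strict \oo-groupoid. For the same reason, a morphism
into $K^+$, of globular sets or of strict \oo-groupoids, amounts to a
morphism from the $n$-truncation into $K$. The assertion is thus the
universal property of $F$ applied to $K^+$.

(2) With the arrows of lower dimension, the subset forms a sub-$n$-groupoid
of $F_{\le n}$ which receives $X_{\le n}$. By (1), its inclusion has a
section.
\end{proof}

\begin{lemma}\label{lem:skip}
Let $G$ be a strict \oo-groupoid and let $n \ge 0$. The sets
\[ G_0,\ \dots,\ G_{n-1},\ G_{n+1}, \]
with the iterated sources, targets and identities of $G$ and its compositions
$\ast_j$, $j < n$, form a strict $n$-groupoid $G^{[n]}$. The map
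$p : G^{[n]} \to G_{\le n}$ given by $s : G_{n+1} \to G_n$ on top arrows, and
by the identity below, is a morphism of strict $n$-groupoids.
\end{lemma}

\begin{proof}
Everything is an instance of the axioms of $G$, except that, for $n \ge 1$,
an $(n+1)$-arrow $a : x \to y$ must be invertible for $\ast = \ast_{n-1}$.
This is well known (see \cite[Proposition 2.3]{AM}). Indeed, by the exchange
law,
\[
a \ast 1_{x^{-1}} \ast a^{-1}
= (a \ast 1_{x^{-1}} \ast 1_x) \ast_n (1_x \ast 1_{x^{-1}} \ast a^{-1})
= a \ast_n a^{-1} = 1_y ,
\]
so $1_{x^{-1}} \ast a^{-1} \ast 1_{y^{-1}}$ is a right inverse of $a$ for
$\ast$. A category in which every arrow has a right inverse is a groupoid.
\end{proof}

\section{Grothendieck $\infty$-groupoids}

This section only fixes definitions. They are those of \cite{AraHom, AraStr}.

\begin{tparagr}{Globular sums}
A \emph{table of dimensions} $T$ is a sequence of nonnegative integers
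$i_1 > i'_1 < i_2 > \dots > i'_{k-1} < i_k$, with $k \ge 1$. Its
\emph{dimension} $\dim T$ is its largest entry. Its \emph{pasting scheme} is
the globular set
\[
|T| = D_{i_1} \amalg_{D_{i'_1}} D_{i_2} \amalg_{D_{i'_2}} \cdots
\amalg_{D_{i'_{k-1}}} D_{i_k},
\]
where $D_{i'_l}$ maps to the disk on its left by an iterate of $\sigma$ and
to the disk on its right by an iterate of $\tau$. Colimits of this form are
called \emph{globular sums}. The category $\Theta_0$ has the tables as
objects, and the morphisms of globular sets $|S| \to |T|$ as morphisms from
$S$ to $T$. The table $(i)$ is also written $D_i$.
\end{tparagr}

\begin{tparagr}{Globular theories}
A \emph{globular theory} is a category $C$ with a functor $\Theta_0 \to C$
which is bijective on objects and preserves globular sums. Morphisms of
globular theories are functors under $\Theta_0$. A \emph{model} of $C$ is a
presheaf $M$ on $C$ taking globular sums to limits. The sets $M(D_i)$ form
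its \emph{underlying globular set}, and $M(T)$ is identified with the set of
morphisms from $|T|$ to this globular set. Morphisms of models are natural
transformations.
\end{tparagr}

\begin{tparagr}{Admissible pairs}
Two morphisms $f, g : D_n \to T$ of a globular theory are \emph{parallel} if
$n = 0$, or if $f\sigma = g\sigma$ and $f\tau = g\tau$. The pair $(f,g)$ is
\emph{admissible} if, in addition, $\dim T \le n+1$. A \emph{lifting} of
$(f,g)$ is a morphism $\ell : D_{n+1} \to T$ with $\ell\sigma = f$ and
$\ell\tau = g$. The theory is \emph{contractible} if every admissible pair
has a lifting, and \emph{canonically contractible} if every admissible pair
has exactly one.
\end{tparagr}

\begin{tparagr}{Coherators}\label{par:coh}
A \emph{coherator} is a contractible globular theory $C$ which is the colimit
of a tower $\Theta_0 = C_0 \to C_1 \to \cdots$ of globular theories, where
$C_{m+1}$ is obtained by freely adding liftings for a set $A_m$ of admissible
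pairs of $C_m$. Thus, extending a morphism of globular theories $C_m \to C'$
to $C_{m+1}$ amounts to choosing in $C'$ a lifting of the image of each pair
of $A_m$. The models of $C$ are the \emph{Grothendieck \oo-groupoids of type
$C$}. Their category is denoted by $\Gpd_C$.
\end{tparagr}

Here is the theorem to be proved.

\begin{thm*}[Ara]
For every coherator $C$, there is a canonical fully faithful functor
$\Gpds \to \Gpd_C$.
\end{thm*}

\section{Pasting schemes are contractible}

\begin{tparagr}{Expansions}\label{par:exp}
The image of $\tau : D_i \to D_{i+1}$ misses exactly two arrows, the top
arrow and its source. A pushout of $\tau$ therefore adds to a globular set a
new arrow $x$, parallel to an old arrow $y$, together with a new arrow
$e : x \to y$. Call this an \emph{expansion}.

The pasting scheme $|T|$ is obtained from $D_0$ by finitely many expansions.
Indeed, $D_{i_1}$ is reached from $D_0$ by an iterate of $\tau$, and each
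further disk is glued along an iterate of $\tau$.
\end{tparagr}

\begin{thm}\label{thm:contr}
For every table of dimensions $T$, the strict \oo-groupoid $L|T|$ is weakly
contractible.
\end{thm}

\begin{proof}
Put $X = |T|$ and $F = LX$. Choose a sequence of expansions leading from
$D_0$ to $X$, and let the $l$-th one add $x_l$ and $e_l : x_l \to y_l$. The
objects of $F$ are those of $X$, by Lemma \ref{lem:free}(1). Each new object
is joined to an older one, so they are all homotopic.

Now fix $n \ge 0$, and write $\circ$ for the composition $\ast_n$ of
$(n+1)$-arrows. We construct a map $h : F_n \to F_{n+1}$, with $sh(x) = x$,
such that every $(n+1)$-arrow $a : x \to y$ of $F$ satisfies
\begin{equation}\label{eq:key}
h(y) \circ a \sim h(x). \tag{$\star$}
\end{equation}
This will prove the theorem: if $a, b : x \to y$ are parallel $(n+1)$-arrows,
then $a \sim h(y)^{-1} \circ h(x) \sim b$.

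\smallskip\noindent
\emph{The generators.} Define $h$ on the $n$-arrows of $X$, in their order of
appearance, by
\[
h(x_l) = h(y_l) \circ e_l \quad\text{if $x_l$ has dimension $n$},
\qquad
h(x) = 1_x \quad\text{for the other $n$-arrows $x$}.
\]
Then $sh(x) = x$, and \eqref{eq:key} holds for every $(n+1)$-arrow $a$ of
$X$. For $a = e_l$, it holds by definition. For $a = x_l$, it follows by
induction on $l$, since $x_l$ is homotopic in $F$ to the older arrow $y_l$.

\smallskip\noindent
\emph{Extension of $h$.} Since $sh(x) = x$, the map $h$ and the canonical
maps $X_i \to F_i$, $i < n$, form a morphism of truncated globular sets from
$X_{\le n}$ to the strict $n$-groupoid $F^{[n]}$ of Lemma \ref{lem:skip}. By
Lemma \ref{lem:free}(1), it extends to a morphism $H : F_{\le n} \to F^{[n]}$,
and $pH$ is the identity since it fixes the generators. The top component of
$H$ is thus an extension $h : F_n \to F_{n+1}$ such that
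\[
sh(x) = x
\qquad\text{and}\qquad
h(x \ast_j x') = h(x) \ast_j h(x') \quad\text{for $j < n$}.
\]

\smallskip\noindent
\emph{Extension of \eqref{eq:key}.} Identities satisfy \eqref{eq:key}. If
$a : x \to y$ and $b : y \to z$ satisfy it, then so do $b \circ a$ and
$a^{-1}$, because
\[
h(z) \circ b \circ a \sim h(y) \circ a \sim h(x),
\qquad
h(x) \circ a^{-1} \sim h(y) \circ a \circ a^{-1} = h(y).
\]
If $a : x \to y$ and $a' : x' \to y'$ satisfy it, and $a \ast_j a'$ is defined
for some $j < n$, the exchange law gives
\begin{align*}
h(y \ast_j y') \circ (a \ast_j a')
&= \big(h(y) \ast_j h(y')\big) \circ (a \ast_j a')
 = \big(h(y) \circ a\big) \ast_j \big(h(y') \circ a'\big) \\
&\sim h(x) \ast_j h(x') = h(x \ast_j x').
\end{align*}
By Lemma \ref{lem:free}(2), every $(n+1)$-arrow of $F$ satisfies
\eqref{eq:key}.
\end{proof}

\section{The theory $\Tht$ and its liftings}

\begin{tparagr}{The globular theory $\Tht$}
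Let $\Tht$ be the category whose objects are the tables of dimensions, with
\[ \Hom_{\Tht}(S,T) = \Hom_{\Gpds}(L|S|, L|T|). \]
As $L$ preserves colimits, it makes $\Tht$ a globular theory. A morphism
$D_n \to T$ of $\Tht$ is an $n$-arrow of $L|T|$, and composing it with
$\sigma$ and $\tau$ gives the source and the target of that arrow.
\end{tparagr}

\begin{prop}\label{prop:can}
The globular theory $\Tht$ is canonically contractible.
\end{prop}

\begin{proof}
An admissible pair consists of two parallel $n$-arrows $f, g$ of $L|T|$, with
$\dim T \le n+1$, and a lifting is an $(n+1)$-arrow $f \to g$. By Theorem
\ref{thm:contr}, there is a lifting, and any two are connected by an
$(n+2)$-arrow. But $|T|$ has no $(n+2)$-arrows, so those of $L|T|$ are all
identities, by Lemma \ref{lem:free}(2).
\end{proof}

\begin{coro}\label{coro:Phi}
For every coherator $C$, there is exactly one morphism of globular theories
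$\Phi : C \to \Tht$.
\end{coro}

\begin{proof}
Take a tower as in paragraph \ref{par:coh}. There is exactly one morphism
$C_0 = \Theta_0 \to \Tht$. A morphism $C_m \to \Tht$ preserves admissible
pairs, so it has exactly one extension to $C_{m+1}$ by Proposition
\ref{prop:can}. Now pass to the colimit.
\end{proof}

For $i > j \ge 0$, let $\epsilon_1, \epsilon_2 : D_i \to D_i \amalg_{D_j} D_i$
be the two inclusions. Viewed as $i$-arrows, they satisfy
$s_j\epsilon_1 = t_j\epsilon_2$, so that $\epsilon_1 \ast_j \epsilon_2$ is a
morphism $D_i \to D_i \amalg_{D_j} D_i$ of $\Tht$. The next proof uses the
standard construction of compositions in a coherator
\cite[paragraph 1.7]{Malt}.

\begin{lemma}\label{lem:comp}
All the morphisms $\epsilon_1 \ast_j \epsilon_2$ lie in the image of $\Phi$.
\end{lemma}

\begin{proof}
Fix $j$. Put $P_i = D_i$ for $i \le j$ and $P_i = D_i \amalg_{D_j} D_i$ for
$i > j$, and define $\sigma', \tau' : P_i \to P_{i+1}$ in $\Theta_0$ by
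\[
(\sigma', \tau') =
\begin{cases}
(\sigma, \tau) & \text{if $i < j$},\\
(\epsilon_2\sigma, \epsilon_1\tau) & \text{if $i = j$},\\
(\sigma \amalg \sigma, \tau \amalg \tau) & \text{if $i > j$}.
\end{cases}
\]
Let $\rho$ stand for $\sigma$ or $\tau$. The coglobular relations
$\sigma'\rho' = \tau'\rho'$ hold. On $P_{j-1}$, this is the computation
$\epsilon_2\sigma\rho = \epsilon_2\tau\rho = \epsilon_1\sigma\rho =
\epsilon_1\tau\rho$, and elsewhere it is the relation $\sigma\rho = \tau\rho$
in each disk.

We choose morphisms $\nabla_i : D_i \to P_i$ of $C$ such that
$\nabla_{i+1}\rho = \rho'\nabla_i$, starting with the identities for
$i \le j$. Given $\nabla_i$ with $i \ge j$, the morphisms $\sigma'\nabla_i$
and $\tau'\nabla_i$ are parallel, since for $i \ge 1$
\[
\sigma'\nabla_i\rho = \sigma'\rho'\nabla_{i-1}
= \tau'\rho'\nabla_{i-1} = \tau'\nabla_i\rho .
\]
As $\dim P_{i+1} = i+1$, they form an admissible pair, and we let
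$\nabla_{i+1}$ be a lifting of it.

In $\Tht$, the morphisms $\epsilon_1 \ast_j \epsilon_2$ satisfy the same
recursion, by the formulas for the source and target of a composite. By
uniqueness of liftings and induction on $i$, we get
$\Phi(\nabla_i) = \epsilon_1 \ast_j \epsilon_2$ for all $i > j$.
\end{proof}

\section{Strict $\infty$-groupoids embed in Grothendieck $\infty$-groupoids}

\begin{tparagr}{The canonical functor}
Let $C$ be a coherator. For a strict \oo-groupoid $G$, put
\[ N(G)(T) = \Hom_{\Gpds}(L|T|, G), \]
and let the morphisms of $C$ act through $\Phi$. By adjunction, $N(G)(T)$ is
the set of morphisms of globular sets $|T| \to G$. Hence $N(G)$ is a model of
$C$, with the same underlying globular set as $G$. This defines a functor
$N$, which involves no choice by Corollary \ref{coro:Phi}.
\end{tparagr}

\begin{thm}
For every coherator $C$, the canonical functor $N : \Gpds \to \Gpd_C$ is
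fully faithful.
\end{thm}

\begin{proof}
The functor $N$ is faithful because it does not change underlying maps of
globular sets. Let $\varphi : N(G) \to N(G')$ be a morphism of models, with
underlying map $f : G \to G'$. By naturality with respect to the inclusions
of the disks in $T$, the component $\varphi_T$ sends $u : |T| \to G$ to $fu$.
It is therefore enough to show that $f$ is a morphism of strict
\oo-groupoids, for then $\varphi = N(f)$.

By Lemma \ref{lem:comp}, each composition $(u,v) \mapsto u \ast_j v$ is the
action of a morphism of $C$, the same for $G$ and $G'$. So $f$ preserves
compositions. Finally, for an $i$-arrow $x$, the arrow $f(1_x)$ is idempotent
and invertible for $\ast_i$, hence equal to $1_{f(x)}$.
\end{proof}

\begin{rem}
Up to isomorphism, $N$ is the only functor $N' : \Gpds \to \Gpd_C$ preserving
underlying globular sets. In particular, it is the functor of \cite{AraStr}.
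Indeed, $N'(G)(T)$ is identified with $\Hom(L|T|, G)$, naturally in $G$. By
the Yoneda lemma, $C$ then acts through a morphism of globular theories
$C \to \Tht$, which can only be $\Phi$.
\end{rem}

\begin{rem}
The coherators of \cite{Malt} are defined without the condition
$\dim T \le n+1$. Theorem \ref{thm:contr} provides liftings for all parallel
pairs of $\Tht$, so a morphism $\Phi$ still exists, although it need not be
unique. The proof of Lemma \ref{lem:comp} uses uniqueness only for admissible
pairs. Every choice of $\Phi$ thus gives a fully faithful functor in that
setting as well.
\end{rem}

\end{document}
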